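# A Short Construction of Factorization Algebras for Bulk-Boundary Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabinovich, building on work of Costello and Gwilliam, attached factorization algebras of classical and quantum observables to a class of field theories on manifolds with boundary. We give a simpler proof of this theorem. A choice of weights removes the interaction from the problem, and what remains is handled by two explicit homotopies.

## 1 Introduction

A factorization algebra records how the observables of a field theory depend on the region in which they are measured. Costello and Gwilliam [CG1, CG2] constructed one for each perturbative Batalin–Vilkovisky (BV) theory on a manifold without boundary, using the renormalization theory of [C]. Rabinovich [R] extended the construction to *bulk-boundary systems*. These are theories which are topological normal to the boundary, in the sense of Butson and Yoo [BY], together with a local Lagrangian boundary condition. In this paper, we reprove his theorem, for the same systems and the same observables.

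### 1.1 Statement of Main Results

The terminology is recalled below (cf. Theorems 2.6, 2.8 and 3.7).

**Theorem.** *Let $(\mathscr E,\mathscr L)$ be a classical bulk-boundary system on $M$.*

1. *The classical observables $\mathrm{Obs}^{cl}$ form a multiplicative factorization algebra. Those with smooth first derivative form a $P_0$ factorization algebra $\widetilde{\mathrm{Obs}}{}^{cl}$.*
2. *If the complex $\mathscr L$ is elliptic, then $\widetilde{\mathrm{Obs}}{}^{cl}\to\mathrm{Obs}^{cl}$ is an equivalence, and $\widetilde{\mathrm{Obs}}{}^{cl}$ is multiplicative as well.*
3. *The observables $\mathrm{Obs}^q$ of any quantum bulk-boundary system form a multiplicative factorization algebra.*

This is the main theorem of [R, §1.2], whose precise forms appear in §2.4 and §4.7 there. Ellipticity of $\mathscr L$ is part of the definition of a boundary condition in [GRW]. It is not listed in [R], but the proof there uses it when applying the Atiyah–Bott lemma to $\mathscr L$. Section 4 shows that the equivalence in (2) is false without it.

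### 1.2 Comparison to Related Work

The only earlier proof we know is that of [R], whose classical half also appears in [R2]. It refers to [CG2] for many steps. The argument here differs from it in three ways.

* In [R], quantum descent is deduced from an identification of $\mathrm{Obs}^q/\hbar$ with the *interacting* classical observables. This requires renormalization group flow from scale zero, and hence the transmission property of pseudodifferential operators at the boundary. We assign weights for which the flow is the identity on leading terms. The associated graded is then *free*, and no singular propagator is ever applied to a field.
* One Čech contraction, built from cutoff functions, proves descent for all three algebras. In particular, the $P_0$ theorem no longer depends on (2).
* In [R], part (2) uses Čech resolutions of each $U^k$ by products of special open sets, along with a boundary Atiyah–Bott lemma. We use the tensor powers of a single homotopy on the fields over $U$.

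Several ideas are borrowed. Contracting a Čech complex by a partition of unity is from [CG1]. Defining products, and extending observables order by order, at small parametrices is from [CG2]. The master equation over a simplex is from [C], and the differential form of the flow is Polchinski's [P]. Our weights refine the ordering used for counterterms in [R, §4.5]. The normal homotopy in Appendix A is adapted from the retraction in [GRW], and Lemma 2.3 is the acyclic case of the homological perturbation lemma.

We use no result of [R] or [CG2] in proving the Theorem. The analytic inputs are elliptic regularity, the kernel theorem, and parametrices for elliptic complexes on manifolds *without* boundary.

### 1.3 Notation and Conventions

The manifold $M$ is second countable, and we fix a complete Riemannian distance on it. Script letters denote sheaves of sections, and a subscript $c$ denotes compact support. Symmetry and commutators are graded, and $\pm$ is a sign depending only on degrees. Vector spaces are convenient, and $\widehat\otimes$ is the completed bornological tensor product [CG1, App. B].

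A **weighted complex** is a product $C=\prod_{w\ge0}C_w$ of graded vector spaces with a differential. Differentials, cochain maps and homotopies must have bounded components $C_w\to C_{w'}$, vanishing for $w'<w$. We write $\mathrm{gr}$ for the weight-preserving part. As in [CG1], $C$ stands for the pro-object $\{C/C_{>n}\}$, so direct sums and tensor products are formed weight by weight. An **equivalence** is a cochain map with contractible cone. In particular, it is a quasi-isomorphism of differentiable pro-cochain complexes.

A **prefactorization algebra** $G$ is a precosheaf with associative, symmetric products $G(U_1)\widehat\otimes\cdots\widehat\otimes G(U_l)\to G(V)$ for disjoint $U_j\subset V$. A cover $\{U_\alpha\}$ of $U$ is **Weiss** if each finite subset of $U$ lies in some $U_\alpha$. We call $G$ a **factorization algebra** if it satisfies descent: for each Weiss cover, the augmented Čech complex
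$$\cdots\to\bigoplus_{\alpha_0,\alpha_1}G(U_{\alpha_0}\cap U_{\alpha_1})\to\bigoplus_{\alpha_0}G(U_{\alpha_0})\to G(U)$$
has contractible total complex. It is **multiplicative** if each $G(U)\widehat\otimes G(V)\to G(U\sqcup V)$ is an equivalence. It is **$P_0$** if its values are dg Poisson algebras with bracket of degree $+1$ and its structure maps are Poisson maps.

## 2 Classical Bulk-Boundary Systems

In this section, we recall the classical definitions, give a criterion for descent, and prove parts (1) and (2).

### 2.1 Fields and Functionals

**Definition 2.1.** A **field theory topological normal to the boundary** consists of a graded bundle $E\to M$ of finite rank, polydifferential brackets $\ell_k$ making $\mathscr E[-1]$ a sheaf of $L_\infty$ algebras, and a fiberwise nondegenerate density-valued pairing of degree $-1$. We require the following.

* Over the interior, $(\mathscr E,\ell_1)$ is elliptic, and the brackets are cyclic for the integrated pairing $\langle\,,\rangle$.
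* Over a collar $\partial M\times[0,\epsilon)$, these data are the tensor product of $\Omega^\bullet_{[0,\epsilon)}$ with data $(E_\partial,\ell_{k,\partial},\langle\,,\rangle_\partial)$ of the same kind on $\partial M$, whose pairing has degree $0$.

A **boundary condition** is an isotropic subbundle $L\subset E_\partial$ which has an isotropic complement $L'$ and whose sections are closed under the brackets. The pair $(\mathscr E,\mathscr L)$ is a **classical bulk-boundary system**.

On the collar, write $e=e_0+dt\,e_1$ and $\rho e=e_0|_{t=0}$. The **conditioned fields** are
$$\mathscr F(U)=\{e\in\mathscr E(U):\rho e\in\mathscr L(U\cap\partial M)\}.$$
They form a nuclear Fréchet space, closed under the brackets and under multiplication by functions. The brackets are cyclic on $\mathscr F$ whenever one argument has compact support. Indeed, only $\ell_1$ involves a normal derivative, and its Stokes term $\langle\rho a,\rho e\rangle_\partial$ vanishes because $L$ is isotropic.

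**Definition 2.2.** Let $\mathcal O_k(U)$ be the space of continuous symmetric $k$-linear forms on $\mathscr F(U)$. Such a form is **carried by** a closed set $C$ if it vanishes whenever one argument vanishes near $C$. For $\phi\in C_c^\infty(W)$, the **cutoff** $\phi^*:\mathcal O_k(V)\to\mathcal O_k(V\cap W)$ is
$$(\phi^*f)(e_1,\dots,e_k)=f(\phi e_1,\dots,\phi e_k).$$

Bounded subsets of $\mathcal O_k(U)$ are equicontinuous, so each is carried by one compact subset of $U$. We identify $\mathcal O_k(U)$ with the elements of $\mathcal O_k(M)$ carried by compact subsets of $U$.

The kernel theorem [Tr, §50] identifies the continuous multilinear forms on nuclear Fréchet spaces with the completed tensor product of their duals. Since $\mathscr F(U\sqcup V)=\mathscr F(U)\oplus\mathscr F(V)$, multiplication gives an isomorphism
$$\bigoplus_{i+j=k}\mathcal O_i(U)\widehat\otimes\,\mathcal O_j(V)\cong\mathcal O_k(U\sqcup V).\tag{2.1}$$

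### 2.2 A Criterion for Descent

**Lemma 2.3.** *Let $(C,D)$ be a weighted complex and $h$ an operator of degree $-1$ on it. If $\mathrm{gr}([D,h]-1)$ is nilpotent in each weight, then $C$ is contractible. In particular, a cochain map $u$ is an equivalence if $\mathrm{gr}\,u$ is a homotopy equivalence in each weight.*

*Proof.* The operator $[D,h]-1$ is nilpotent on each $C/C_{>n}$. So a geometric series inverts the cochain map $[D,h]$, and $h[D,h]^{-1}$ is a contraction. For the second statement, take for $h$ a contraction of the cone of $\mathrm{gr}\,u$. ∎

**Lemma 2.4.** *Let $G$ be a precosheaf of weighted complexes. Suppose that each $\mathrm{gr}_wG$, as a graded precosheaf, is a finite sum of precosheaves $R$ such that $R$ injects boundedly into some $\mathcal O_k$ and the cutoffs restrict to bounded maps $R(V)\to R(V\cap W)$. Then $G$ satisfies descent.*

*Proof.* Fix a Weiss cover $\{U_\alpha\}$ of $U$, and a summand $R\subset\mathcal O_k$. Since $U^k$ is Lindelöf, there is a sequence $\phi_j\in C_c^\infty(U_{\beta_j})$ such that the sets $(\operatorname{int}\{\phi_j=1\})^k$ cover $U^k$.

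Let $f$ be carried by a compact set $C\subset U$. We claim that $\prod_{i\le m}(1-\phi_i^*)f=0$ for some $m$ depending only on $C$. By compactness and Lebesgue's lemma, there are $m$ and $\varepsilon>0$ such that any $k$ balls of radius $\varepsilon$ centered on $C$ lie together in some $\{\phi_i=1\}$ with $i\le m$. By a partition of unity, it suffices to evaluate on arguments supported in such balls. The factors commute, and the factor $1-\phi_i^*$ then gives zero. This proves the claim.

Put $\theta_j=\phi_j^*\prod_{i<j}(1-\phi_i^*)$. By the claim, $\sum_j\theta_j=1$, and only finitely many terms are nonzero on a bounded set. On the augmented Čech complex of $R$, define
$$h\big(f\,[\alpha_0,\dots,\alpha_p]\big)=\sum_j(\theta_jf)\,[\beta_j,\alpha_0,\dots,\alpha_p].$$
The $\theta_j$ commute with inclusions. Hence, for the Čech differential $\delta$, all terms of $[\delta,h]$ cancel except $\sum_j\theta_j=1$.

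Assemble these operators $h$ over all summands and weights, and let $D$ be the total differential for $G$. Then $\mathrm{gr}([D,h]-1)$ is the commutator of $h$ with the internal differential of $\mathrm{gr}\,G$, so it raises the internal degree by one. That degree is bounded in each weight, because $E$ has finite rank. Lemma 2.3 applies. ∎

### 2.3 The Factorization Algebras of Classical Observables

**Definition 2.5.** The **classical observables** are $\mathrm{Obs}^{cl}(U)=\prod_k\mathcal O_k(U)$, weighted by $k$. The differential is the Chevalley–Eilenberg vector field $X$, whose Taylor coefficients are the $\ell_k$.

A form $f\in\mathcal O_k(U)$ has **smooth first derivative** if $k=0$, or if
$$f(e_1,\dots,e_k)=\langle f'(e_1,\dots,e_{k-1}),e_k\rangle$$
for a bounded multilinear map $f'$ into $\mathscr F_c(U)$. Such forms make up $\widetilde{\mathcal O}_k(U)$, with the bornology of the maps $f'$. We set $\widetilde{\mathrm{Obs}}{}^{cl}(U)=\prod_k\widetilde{\mathcal O}_k(U)$.

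In both cases, the structure maps extend functionals to a larger open set and multiply them.

**Theorem 2.6.** *$\mathrm{Obs}^{cl}$ is a multiplicative factorization algebra, and $\widetilde{\mathrm{Obs}}{}^{cl}$ is a $P_0$ sub-factorization algebra.*

*Proof.* Since $X$ is a derivation commuting with inclusions, $\mathrm{Obs}^{cl}$ is a prefactorization algebra. It is multiplicative by (2.1).

View the pairing as a constant two-form $\omega$. Then $f\in\widetilde{\mathrm{Obs}}{}^{cl}(U)$ exactly when $df=\iota_{X_f}\omega$ for a formal vector field $X_f$ with bounded, $\mathscr F_c(U)$-valued Taylor coefficients. This field is unique, and by the Leibniz rule such $f$ form a subalgebra.

Let $Y$ be either $X$ or some $X_g$. It preserves $\omega$, by cyclicity in the first case and by symmetry of the second derivative of $g$ in the other. The field $[Y,X_f]$ is again $\mathscr F_c(U)$-valued; for $Y=X$, this is because the brackets are local. Cartan's formula gives $d(Yf)=\pm\iota_{[Y,X_f]}\omega$, that is,
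$$X_{Yf}=\pm[Y,X_f].$$
So $\widetilde{\mathrm{Obs}}{}^{cl}(U)$ is closed under $X$ and under the biderivation $\{g,f\}=\pm X_gf=\pm\omega(X_g,X_f)$, which has degree $+1$. The same identity says that $X$ and $X_g$ are derivations of this bracket. These are compatibility with the differential and the Jacobi identity. The bracket commutes with inclusions and vanishes on observables from disjoint open sets, so the structure maps are Poisson.

Finally, $(\phi^*f)'(e_1,\dots,e_{k-1})=\phi f'(\phi e_1,\dots,\phi e_{k-1})$. Thus Lemma 2.4 applies to both algebras. ∎

To compare the two algebras, regard $\mathscr F_c(U)$ as a subspace of the dual $\mathcal O_1(U)$.

**Definition 2.7.** A continuous linear map $\mathscr F(U)\to\mathscr F(U')$ is **regular** if its transpose maps $\mathscr F_c(U')$ boundedly to $\mathscr F_c(U)$. It is **smoothing** if its transpose maps all of $\mathcal O_1(U')$ boundedly to $\mathscr F_c(U)$. A **regularizer** on $U$ is a regular operator $h$ of degree $-1$ on $\mathscr F(U)$ such that $1-[\ell_1,h]$ is smoothing.

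**Theorem 2.8.** *If $\mathscr L$ is elliptic, then $\widetilde{\mathrm{Obs}}{}^{cl}(U)\to\mathrm{Obs}^{cl}(U)$ is an equivalence for every $U$, and $\widetilde{\mathrm{Obs}}{}^{cl}$ is multiplicative.*

*Proof.* Proposition A.1 provides a regularizer $h$ on $U$. Put $S=1-[\ell_1,h]$ and
$$h_k=\sum_{j=1}^kS^{\otimes(j-1)}\otimes h\otimes1^{\otimes(k-j)},\qquad\text{so that}\qquad[\ell_1,h_k]=1-S^{\otimes k}.$$
The derivative of $f\circ(T_1\otimes\cdots\otimes T_k)$ in slot $j$ is the transpose of $T_j$ applied to a derivative of $f$. Hence precomposition with $S^{\otimes k}$ maps $\mathcal O_k(U)$ boundedly into $\widetilde{\mathcal O}_k(U)$. Likewise, precomposition with $h_k$, followed by symmetrization, is bounded on both spaces.

So the inclusion is a homotopy equivalence in each weight, and Lemma 2.3 applies. Tensor products preserve homotopy equivalences, so multiplicativity follows from (2.1) and the same lemma. ∎

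## 3 Quantum Bulk-Boundary Systems

In this section, we recall the quantum definitions, introduce the weights, and prove part (3).

### 3.1 Parametrices and Interactions

Quantum systems are defined in [R, §§4.2–4.4] for theories and gauge fixings which are *amenable to doubling*. That hypothesis supplies the following data:

* a splitting $E=A\oplus B$, which also splits $\mathscr F$;
* a decomposition $\ell_1=Q+\ell_{cross}$, where $\ell_{cross}$ maps $\mathscr A$ to $\mathscr B$ and $Q$ is a differential, skew for the pairing;
* a square-zero operator $Q^{GF}$ of degree $-1$ such that $H=[Q,Q^{GF}]$ is a generalized Laplacian.

Both $Q$ and $Q^{GF}$ preserve the splitting. They extend, with the splitting and the pairing, to the double $M_{DBL}$, compatibly with a reflection $\sigma$. This reflection acts by $+1$ on $L$ and $-1$ on $L'$, so smooth invariant sections restrict to conditioned fields. Let $K_{1+\sigma}$ be the kernel of $1+\sigma$. Operators act on kernels by the Leibniz rule.

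**Definition 3.1.** A **parametrix** is a symmetric, properly supported distributional section $\Phi$ of $E\boxtimes E$ over $M_{DBL}^2$, of degree $1$. It must be $\sigma$-invariant in each variable, have no $A\boxtimes A$ component, and make $(H\otimes1)\Phi-K_{1+\sigma}$ smooth. We set
$$P(\Phi)=\tfrac12Q^{GF}\Phi,\qquad K_\Phi=K_{1+\sigma}-QP(\Phi).$$
The **radius** $r(\Phi)$ is the supremum of $\operatorname{dist}(x,y)$ over $\operatorname{supp}\Phi\cap M^2$.

Parametrices form an affine space, and each set $\{r\le\varepsilon\}$ is convex. The operator $H$ is elliptic on $M_{DBL}^2$, the kernel $H\Phi-2K_{1+\sigma}$ is smooth, and $QK_{1+\sigma}=0$. By elliptic regularity, $\Phi-\Psi$ and $Q\Phi$ are smooth, and $\Phi$ is smooth off the graphs of $1$ and $\sigma$. Multiplying $\Phi$ by an invariant cutoff function therefore gives parametrices of arbitrarily small radius.

It also follows that $K_\Phi=K_{1+\sigma}-\frac12H\Phi+\frac12Q^{GF}Q\Phi$ is smooth. Its $A\boxtimes A$ component equals that of $K_{1+\sigma}$, so it is supported on a null set and vanishes. Thus, on $M^2$, the kernels $K_\Phi$ and $P(\Psi)-P(\Phi)$ are smooth, symmetric, properly supported, conditioned in each variable, and without $A\boxtimes A$ component.

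For such a kernel $P$, let $\partial_Pf$ insert $P$ into two arguments of $f$. Let $\{g,f\}_P$ insert it into one argument of each of $g$ and $f$. These insertions are defined and bounded because $P\in\mathscr F(M)\widehat\otimes\mathscr F(M)$. Indeed, subtracting from $e$ a cut-off extension of the $L'$-component of $\rho e$ projects $\mathscr E(M)$ onto $\mathscr F(M)$, and this projection fixes $P$ in each variable. We let $Q$ act on functionals so that $[Q,\partial_P]=\partial_{QP}$.

**Definition 3.2.** A **quantum bulk-boundary system** assigns to each parametrix a series $I[\Phi]=\sum_{i\ge0,\,k\ge1}\hbar^iI_{i,k}[\Phi]$ of degree $0$. Here $I_{i,k}[\Phi]$ is a properly supported symmetric $k$-linear functional on $\mathscr F_c(M)$. The following hold, modulo constants.

* **(a)** $I_{0,1}=0$, and $I_{0,2}$ depends only on $A$-components.
* **(b)** $I[\Psi]$ is the sum over connected Feynman graphs with vertices $I[\Phi]$, edges $P(\Psi)-P(\Phi)$, and a factor $\hbar$ for each loop.
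* **(c)** $QI+\hbar\partial_{K_\Phi}I+\frac12\{I,I\}_{K_\Phi}=0$, where $I=I[\Phi]$.
* **(d)** For some constants $a_{i,k}$, the coordinates of each point of $\operatorname{supp}I_{i,k}[\Phi]$ lie within $a_{i,k}\,r(\Phi)$ of one another.

The definition in [R] also prescribes the regularity of first derivatives and the classical limit. Part (3) needs neither.

### 3.2 Weights and Renormalization Group Flow

Let $\mathcal O^\hbar(U)=\prod_{i,k}\hbar^i\mathcal O_k(U)$. We give
$$\text{each }A\text{-argument weight }3,\qquad\text{each }B\text{-argument weight }2,\qquad\hbar\text{ weight }6.$$
These weights define the same topology as the powers of $\hbar$ and the polynomial degree. They are chosen for the following property:

> *By (a), every term of $I$ has weight at least $6$, as does $\hbar$. Inserting a kernel with no $A\boxtimes A$ component removes weight at most $5$.*

Hence $\hbar\partial_P+\{I,-\}_P$ strictly raises weight for each of our kernels $P$, while $Q$ preserves weight. In particular, the operator
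$$\widehat Q_\Phi=Q+\hbar\partial_{K_\Phi}+\{I[\Phi],-\}_{K_\Phi}$$
has $\mathrm{gr}\,\widehat Q_\Phi=Q$.

A connected graph with $v$ vertices and $m$ edges has weight at least $6v-5m+6(m-v+1)=m+6$. So the sum in (b) is finite in each weight, and $I$ is polynomial, weight by weight, on any simplex of parametrices. Differentiating (b) along a segment $\Phi_s$ picks out the graphs with one edge:
$$\dot I=\hbar\partial_{\dot P}I+\tfrac12\{I,I\}_{\dot P},\qquad\dot P=\tfrac{d}{ds}P(\Phi_s).\tag{3.1}$$
The flow of observables is the linearization of this equation:
$$\dot O=\hbar\partial_{\dot P}O+\{I,O\}_{\dot P}.\tag{3.2}$$
Let $W_\Phi^\Psi$ be its solution operator on $\mathcal O^\hbar(M)$ along the segment from $\Phi$ to $\Psi$. Being the linearization of (b), this is the operator defined by graphs in [R, §4.7].

**Lemma 3.3.** *The operator $W_\Phi^\Psi$ exists and has the following properties.*

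1. *$W_\Phi^\Psi-1$ strictly raises weight.*
2. *There are constants $c_n$ such that, in weights $\le n$, both $W_\Phi^\Psi$ and $\widehat Q_\Phi$ enlarge carriers by a distance at most $c_n\max(r(\Phi),r(\Psi))$.*
3. *$\widehat Q_\Phi^2=0$, $\;W_\Phi^\Psi\widehat Q_\Phi=\widehat Q_\Psi W_\Phi^\Psi$, and $W_\Psi^\Theta W_\Phi^\Psi=W_\Phi^\Theta$.*

*Proof.* The right side of (3.2) raises weight. So, in weights $\le n$, Picard iteration stops after $n$ steps and involves finitely many $I_{i,k}$. This gives existence and (1).

Let $r=\max(r(\Phi),r(\Psi))$. The operators $Q$ and $\partial_P$ do not enlarge carriers. By (d), bracketing with $I_{i,k}$ enlarges them by at most $(1+a_{i,k})r$. This gives (2).

For (3), work over a triangle of parametrices with de Rham differential $d$. The smooth, form-valued kernel $\mathbf K=K_\Phi-dP(\Phi)$ is odd and $(Q+d)$-closed, so $Q+d+\hbar\partial_{\mathbf K}$ squares to zero. Put
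$$\mathbf D=Q+d+\hbar\partial_{\mathbf K}+\{I,-\}_{\mathbf K},\qquad\mathbf R=(Q+d)I+\hbar\partial_{\mathbf K}I+\tfrac12\{I,I\}_{\mathbf K}.$$
Conjugating the square-zero operator by $e^{I/\hbar}$ gives $\mathbf D+\mathbf R/\hbar$. Squaring yields the usual BV identity $\mathbf D^2=\pm\{\mathbf R,-\}_{\mathbf K}$. This computation is valid for any compactly carried $I$ of degree $0$. It extends to our $I$ by a cutoff, since for a given observable and weight both sides involve $I$ only on a compact set.

Equations (c) and (3.1) say that $\mathbf R$ is constant in the fields, so $\mathbf D^2=0$. In form degrees $0$, $1$ and $2$, this says that $\widehat Q^2=0$, that the connection (3.2) commutes with $\widehat Q$, and that the connection is flat. ∎

### 3.3 The Factorization Algebra of Quantum Observables

**Definition 3.4.** A **global observable** is a family $O[\Phi]\in\mathcal O^\hbar(M)$ with $O[\Psi]=W_\Phi^\Psi O[\Phi]$. It belongs to $\mathrm{Obs}^q(U)$ if, for each $n$, there are a compact $C\subset U$ and an $\varepsilon>0$ such that $O[\Phi]_{\le n}$ is carried by $C$ whenever $r(\Phi)\le\varepsilon$. A set of observables is bounded if, for each $n$, one can choose $C$ and $\varepsilon$ uniformly and the values $O[\Phi]_{\le n}$ at one $\Phi$ are bounded.

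By Lemma 3.3, a global observable is freely determined by its value at any one parametrix, and $\widehat Q$ is a differential on $\mathrm{Obs}^q(U)$.

**Remark 3.5.** In [R], each component of $O[\Psi]$ must have a fixed compact carrier in $U$ for all $\Psi$ supported within some $\operatorname{supp}\Phi_0$. Our condition clearly implies this one. For the converse, induct on $n$ and take for $\Psi$ a cutoff of $\Phi_0$ of small radius. A weight-$n$ component of $O[\Phi]$ differs from that of $O[\Psi]$ by terms built from $O[\Psi]_{<n}$. For small $r(\Phi)$, Lemma 3.3(2) keeps these in a compact subset of $U$.

**Proposition 3.6.** *There is an $\hbar$-linear isomorphism $\tau_U:\mathcal O^\hbar(U)\to\mathrm{Obs}^q(U)$, bounded in both directions, such that $\tau_U(f)[\Phi]=f+(\text{higher weight})$ for $f$ of pure weight.*

*Proof.* Fix a compact $C\subset U$. Choose a decreasing sequence $\varepsilon_n>0$ with $\sum c_n\varepsilon_n<\operatorname{dist}(C,M\setminus U)$, and parametrices $\Phi_n$ with $r(\Phi_n)\le\varepsilon_n$. For $f$ carried by $C$, impose on a global observable $O$ the equations
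$$O[\Phi_n]_n=f_n\qquad(n\ge0).$$
By Lemma 3.3(1), these are unitriangular equations for $O[\Phi_0]$. So they have a unique solution $O=\tau_C(f)$, which is linear and bounded in $f$ and has the same leading term.

Let $N_n$ be the closed neighborhood of $C$ of radius $\sum_{j\le n}c_j\varepsilon_j$, a compact subset of $U$. We claim that $N_n$ carries $O[\Phi]_{\le n}$ when $r(\Phi)\le\varepsilon_n$. Indeed, by induction $N_{n-1}$ carries $O[\Phi_n]_{\le n}=O[\Phi_n]_{<n}+f_n$, and flowing to $\Phi$ adds at most $c_n\varepsilon_n$. Thus $\tau_C(f)\in\mathrm{Obs}^q(U)$.

To remove the dependence on $C$, choose $\chi_0,\chi_1,\ldots\in C_c^\infty(U)$ which are eventually $1$ on each compact subset of $U$. Put $\chi_{-1}^*=0$ and $C_m=\bigcup_{j\le m}\operatorname{supp}\chi_j$. For $f$ of pure weight and free of $\hbar$, set
$$\tau_U(f)=\sum_m\tau_{C_m}(\chi_m^*f-\chi_{m-1}^*f).$$
This sum is uniformly finite on bounded sets. Extend $\tau_U$ $\hbar$-linearly and then to series, weight by weight.

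It preserves leading terms, so it is injective. Conversely, the leading term of any $O\in\mathrm{Obs}^q(U)$ is independent of $\Phi$, and therefore lies in $\mathcal O^\hbar(U)$. Subtract its image under $\tau_U$ and repeat. This constructs the inverse, and each step is bounded. ∎

Through $\tau$, the observables form a precosheaf of weighted complexes with
$$\mathrm{gr}\,\mathrm{Obs}^q=(\mathcal O^\hbar,Q).\tag{3.3}$$

**Theorem 3.7.** *$\mathrm{Obs}^q$ is a multiplicative factorization algebra over $\mathbb R[[\hbar]]$.*

*Proof.* Let $O_j\in\mathrm{Obs}^q(U_j)$, where $U_1,\dots,U_l\subset V$ are disjoint, and fix $n$. Choose $\varepsilon$ and compact sets $C_j\subset U_j$ carrying $O_j[\Phi]_{\le n}$ for $r(\Phi)\le\varepsilon$. Shrink $\varepsilon$ below the distances between the $C_j$.

On the convex set $\{r\le\varepsilon\}$, neither $K_\Phi$ nor $\dot P$ can join two different $C_j$. So, in weights $\le n$, both $\widehat Q_\Phi$ and the right side of (3.2) obey the Leibniz rule on the product
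$$O_1[\Phi]\cdots O_l[\Phi].$$
This product therefore solves (3.2) on $\{r\le\varepsilon\}$, and extends uniquely to a global observable modulo weights $>n$. By uniqueness, these extensions are compatible as $n$ varies. They define an element of $\mathrm{Obs}^q(V)$, namely the product $\lim_{\Psi\to0}W_\Psi^\Phi(O_1[\Psi]\cdots O_l[\Psi])$ of [R].

In weights $\le n$ and at small radius, this operation is ordinary multiplication. Hence it is bounded, associative, symmetric, and a cochain map. Its associated graded is ordinary multiplication as well, so (2.1) and Lemma 2.3 give multiplicativity.

Cutoffs preserve the numbers of $A$- and $B$-arguments. Descent therefore follows from (3.3) and Lemma 2.4. ∎

This completes the proof of the main theorem, apart from Proposition A.1.

### 3.4 The Classical Limit

We add a complement which is not needed above. The last axiom of [R] says that, modulo $\hbar$, the functional $I[\Phi]$ is the sum over trees with classical vertices and edges $P(\Phi)$. Its formulation presupposes that $P(\Phi)$ acts as a symmetric continuous operator $P_\Phi$ on $\mathscr F(M)$. We take this as part of the axiom.

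**Proposition 3.8.** *Under this axiom, $\mathrm{Obs}^{cl}\cong\mathrm{Obs}^q/\hbar$ as factorization algebras.*

*Proof.* Write $X=Q+v$, viewing $Q$ as a linear vector field. Regard kernels as operators, with signs such that $\{g,-\}_P$ is the vector field $P\nabla g$ and the classical interaction has gradient $v$. The definition of $K_\Phi$ then reads $K_\Phi=1+QP_\Phi+P_\Phi Q$. This holds on fields supported in the interior, and hence on $\mathscr F(M)$ by symmetry.

The rooted trees sum to $\gamma=(\mathrm{id}-P_\Phi v)^{-1}$, which exists by the weight count. The axiom says that $\nabla I[\Phi]=v\gamma$ modulo $\hbar$. Differentiating $\gamma=\mathrm{id}+P_\Phi v\gamma$ gives $\dot\gamma=d\gamma(\dot Pv\gamma)$, so $f\circ\gamma$ solves (3.2) modulo $\hbar$. From $X^2=0$ we get $dv(X)=-Qv$, whence
$$d(\mathrm{id}-P_\Phi v)(X)=Q+v+P_\Phi Qv=Q(\mathrm{id}-P_\Phi v)+K_\Phi v.$$
So $f\mapsto f\circ\gamma$ intertwines $X$ with $\widehat Q_\Phi$ modulo $\hbar$. This map respects products and leading terms, and in each weight it enlarges carriers by a fixed multiple of $r(\Phi)$. It is an isomorphism by Proposition 3.6, whose proof applies equally modulo $\hbar$. ∎

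## 4 A Non-Elliptic Boundary Condition: An Example

Consider abelian Chern–Simons theory, $\mathscr E=\Omega^\bullet[1]$, on $M=\mathbb R^2_{x,y}\times\mathbb R_{\ge0}$. Take
$$L=\operatorname{span}(dx,\ dx\wedge dy),\qquad L'=\operatorname{span}(1,\ dy).$$
This satisfies Definition 2.1. However, the differential on $\mathscr L$ is $\pm\partial_y$, which is not elliptic.

Let $f(e)$ be the $dx$-coefficient of $e$ at the origin. This linear observable is closed, because conditioned $0$-forms vanish on $\partial M$. On the closed conditioned fields $g(x)\,dx$, it takes the value $g(0)$.

Exact observables vanish on these fields, and a linear observable with smooth first derivative takes the value $\int g\,b\,dx$ for some $b\in C_c^\infty(\mathbb R)$. The theory is free, so the differential preserves polynomial degree. Hence the class of $f$ does not come from $\widetilde{\mathrm{Obs}}{}^{cl}(M)$, and the hypothesis of Theorem 2.8 cannot be dropped. Theorem 2.6 still applies to this system, though we make no claim that its $\widetilde{\mathrm{Obs}}{}^{cl}$ is multiplicative.

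## Appendix A Regularizers in the Presence of a Boundary

We use one classical theorem ([AB, §6]; for noncompact manifolds, [Ta, Ch. 2]). *An elliptic complex $(\mathscr V,D)$ on a manifold without boundary admits a properly supported pseudodifferential operator $h$ of degree $-1$ such that $1-[D,h]$ has a smooth, properly supported kernel.*

It follows that open subsets of the interior have regularizers. So does $\mathscr L(V)$ for $V\subset\partial M$ open, when $\mathscr L$ is elliptic. Here we read Definition 2.7 with $\mathscr L'_c(V)$, paired by $\langle\,,\rangle_\partial$, in the role of $\mathscr F_c$.

**Proposition A.1.** *If $\mathscr L$ is elliptic, then every open set $U\subset M$ has a regularizer.*

*Proof.* Write $\ell=\ell_1$ and $\ell_\partial=\ell_{1,\partial}$. Restrictions, multiplications by functions, and (by cyclicity) $\ell$ are regular. Composites of regular maps are regular, and such a composite is smoothing if one factor is.

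*Near the boundary.* Let $V=U\cap\partial M$. Choose a continuous function $b>0$ on $V$ such that $T=\{(x,t):x\in V,\ 0\le t<b(x)\}$ lies in $U$ and in the collar. Choose $\psi\in C^\infty(T)$, equal to $1$ near $V$, with support proper over $V$. Let $\pi$ and $\pi'$ be the projections of $E_\partial$ onto $L$ and $L'$. They are adjoint to each other, since both subbundles are isotropic.

Let $p:\mathscr L(V)\to\mathscr F(T)$ be extension constant in $t$. It is a cochain map. It is regular, with transpose $a\mapsto\pm\pi'\int_0^\infty a_1\,ds$. This transpose has the bounded right inverse $\eta:\lambda\mapsto\pm(\partial_t\psi)\,dt\,\lambda$.

Define
$$\kappa e=\pi\int_0^\infty\psi e_1\,ds,\qquad Je=\int_0^te_1\,ds-p\kappa e.$$
By Fubini's theorem, the transpose of $J$ sends $a\in\mathscr F_c(T)$ to
$$\pm\Big(\int_t^\infty a_1\,ds-\psi\,\pi'\!\int_0^\infty a_1\,ds\Big).$$
This field has compact support in $T$, and its boundary value $\pm\pi\int_0^\infty a_1\,ds$ lies in $\mathscr L$. So $J$ is regular.

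The fundamental theorem of calculus gives
$$[\ell,J]=1-p\rho',\qquad\text{where }\rho'=\rho+\ell_\partial\kappa+\kappa\ell:\ \mathscr F(T)\to\mathscr L(V).$$
The map $\rho'$ is a cochain map. Since $p\rho'=1-[\ell,J]$ is regular, so is $\rho'$: on $\mathscr L'_c(V)$, its transpose is $\eta$ followed by the transpose of $p\rho'$.

Now let $h_\partial$ be a regularizer for $\mathscr L(V)$, and put $h_0=J+p\,h_\partial\,\rho'$. Then
$$1-[\ell,h_0]=p\,(1-[\ell_\partial,h_\partial])\,\rho'$$
is smoothing, so $h_0$ is a regularizer on $T$.

*Gluing.* The set $U$ is covered by $T$ and $U^\circ=U\setminus\partial M$. Let $\chi_0+\chi_1=1$ be a subordinate partition of unity. Let $h_1$ and $h_{01}$ be regularizers on the interior sets $U^\circ$ and $T\cap U^\circ$. The differential operator $q=[\ell,\chi_0]=-[\ell,\chi_1]$ is supported in $T\cap U^\circ$, and $[\ell,q]=0$. Suppressing restrictions and extensions by zero, set
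$$h=\chi_0h_0+\chi_1h_1+q\,h_{01}(h_0-h_1).$$
This operator is regular. Since $[\ell,h_0-h_1]$ is smoothing, we have, modulo smoothing operators,
$$[\ell,\chi_0h_0+\chi_1h_1]\equiv1+q(h_0-h_1),\qquad[\ell,q\,h_{01}(h_0-h_1)]\equiv-q(h_0-h_1).$$
Hence $[\ell,h]\equiv1$, and $h$ is a regularizer on $U$. ∎
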